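\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\ui}{[0,1]}
\newcommand{\bbh}{\mathbb{H}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\Fs}{F_{\sigma}}
\newcommand{\Gds}{G_{\delta\sigma}}
\newcommand{\Fsd}{F_{\sigma\delta}}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Transfinite products and Borel classes]{Transfinite products in fundamental groupoids and the Borel class of null-homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brazas proved that a first countable space is homotopically Hausdorff exactly when products over scattered orders are well-defined in its fundamental groupoid. We extend this equivalence to all countable orders whenever the null-homotopic loops form a $\Gds$ set, and also for Polish spaces that are locally simply connected off a closed totally disconnected set. The class $\Gds$ is the exact threshold: every non-scattered word is ill-defined in some homotopically Hausdorff two-dimensional Peano continuum whose null-homotopic loops form an $\Fsd$ set.
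\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{Introduction}

A closed subset of $\ui$ cuts a path into countably many subpaths, which may be arranged in any countable order type. Such a factorization defines an infinitary operation on homotopy classes only if replacing the factors by homotopic ones preserves the class of the whole path. Brazas \cite[Theorem 1.2]{Scat} showed that, in a first countable space, this holds for all \textit{scattered} orders if and only if the space is \textit{homotopically Hausdorff}, that is, no non-trivial element of any $\pi_1(X,x)$ has representatives in all neighborhoods of $x$. He asked whether the conclusion extends to arbitrary countable orders for Peano continua \cite[Question 7.2]{Scat}.

The extension matters for covering space theory. A metrizable space has a generalized universal covering in the sense of \cite{FZ} precisely when all products in its fundamental groupoid are well-defined \cite[Theorem 1.2]{Dense}. So far the extension has been obtained from commutativity. For products of loops, it holds when $\pi_1$ is abelian \cite{BF}; see also \cite{BG}. For products of paths, it holds when, in addition, the wild set is scattered \cite{Red}. Other criteria replace the homotopically Hausdorff property by a stronger one, such as $\pi_1$-shape injectivity \cite{FZ}, the homotopically path-Hausdorff property \cite{FRVZ}, or $1$-$UV_0$ \cite{BF}. For products of paths in general metric spaces, the extension fails \cite{VZ,Dense}.

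Our aim is to prove the extension with no algebraic hypothesis, under a bound on the Borel class of the set of null-homotopic loops, and to find the best such bound. For other descriptive set theory of fundamental groups, see \cite{Corson,Paw,Wu}.

\subsection{Main Results}

Let $\bbh=\bigcup_n C_n$ be the Hawaiian earring with wild point $b_0$, let $\ell_n$ traverse $C_n$, and put $a_n=[\ell_n]$. We call elements of $\pi_1(\bbh,b_0)$ \textit{words}. The subgroup $Sc$ of \textit{scattered words} consists of the classes of loops $\omega$ for which $\omega^{-1}(b_0)$ is scattered. A \textit{gap} of a closed set $S\subseteq\ui$ is a component of $\ui\setminus S$.

\begin{definition}\label{proddef}
Let $X$ be path connected.
\begin{enumerate}
\item A word $w$ is \textit{well-defined in} $X$ if $f_\#(w)=g_\#(w)$ for all $x\in X$ and all maps $f,g:(\bbh,b_0)\to(X,x)$ with $f_\#(a_n)=g_\#(a_n)$ for every $n$. The space $X$ has \textit{well-defined infinite, scattered}, or \textit{transfinite $\pi_1$-products} if this holds, respectively, for $a_1a_2a_3\cdots$, for all $w\in Sc$, or for all $w$.
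\item Let $S\subseteq\ui$ be closed with $0,1\in S$. Consider the requirement that two paths in $X$ are path homotopic whenever they agree on $S$ and are path homotopic on the closure of each gap. The space $X$ has \textit{well-defined scattered} or \textit{transfinite $\Pi_1$-products} if this holds, respectively, for all scattered $S$ or for all $S$.
\end{enumerate}
\end{definition}

Write $\Omega(X,x)$ for the space of loops at $x$ with the compact-open topology.

\begin{definition}\label{localdef}
A subgroup $H\leq\pi_1(X,x_0)$ is \textit{locally $\Gds$} if, for each path $\alpha$ from $x_0$ to a point $x$, there is a neighborhood $U$ of $x$ with the following property: for every continuous family $z\mapsto\delta_z\in\Omega(U,x)$ indexed by the Cantor set $2^{\bbn}$, the set $\{z\mid[\alpha\cdot\delta_z\cdot\alpha^-]\in H\}$ is $\Gds$. \textit{Locally $\Fs$} subgroups are defined in the same way.
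\end{definition}

In particular, the trivial subgroup is locally $\Gds$ if the null-homotopic loops form a closed, $\Fs$, or $\Gds$ subset of $\Omega(X,x_0)$. The condition does not imply the homotopically Hausdorff property (Example \ref{examples}).

\begin{theorem}\label{main}
Let $X$ be a path-connected space such that either
\begin{itemize}
\item[(a)] the trivial subgroup of $\pi_1(X,x_0)$ is locally $\Gds$, or
\item[(b)] $X$ is Polish and $X\setminus Z$ is $LC^1$ for some closed totally disconnected $Z\subseteq X$.
\end{itemize}
Then the following are equivalent:
\begin{enumerate}
\item $X$ has well-defined infinite $\pi_1$-products,
\item $X$ has well-defined scattered $\Pi_1$-products,
\item $X$ has well-defined transfinite $\pi_1$-products,
\item $X$ has well-defined transfinite $\Pi_1$-products.
\end{enumerate}
For first countable $X$, they hold if and only if $X$ is homotopically Hausdorff. For metrizable $X$, they hold if and only if $X$ has a generalized universal covering.
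\end{theorem}

The new implication is (1) $\Rightarrow$ (4). In case (a), we prove it relative to any locally $\Gds$ normal subgroup and any locally $\Fs$ subgroup (Theorem \ref{relative}). At the next Borel level, not a single word beyond those of \cite{Scat} remains well-defined in general.

\begin{theorem}\label{sharp}
For every word $w\notin Sc$, there is a homotopically Hausdorff two-dimensional Peano continuum $X$ such that the null-homotopic loops form an $\Fsd$ subset of $\Omega(X,x_0)$ and $w$ is not well-defined in $X$.
\end{theorem}

The two theorems decide Brazas's question in every Borel class. Fix a class $\mathbf{\Sigma}^0_\xi$ or $\mathbf{\Pi}^0_\xi$, and consider the words that are well-defined in all homotopically Hausdorff Peano continua whose set of null-homotopic loops lies in that class. If the class is contained in $\mathbf{\Sigma}^0_3=\Gds$, these are all words. Otherwise the class contains $\mathbf{\Pi}^0_3=\Fsd$, and they are exactly the scattered words. Dimension two is also optimal, since one-dimensional continua satisfy (a).

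Section 2 collects background. Sections 3 and 4 treat the two cases of Theorem \ref{main}. For Theorem \ref{sharp}, we build a normal subgroup of the earring group in Section 5 and realize it by a Peano continuum in Section 6. Section 7 explains why the construction must depend on $w$.

\section{Preliminaries and notation}

The reverse of a path $\alpha$ is $\alpha^-$, and $\alpha_t=\alpha|_{[0,t]}$. A sequence of loops at $x$ is \textit{null} if every neighborhood of $x$ contains all but finitely many of them. A space is $LC^1$ if it is locally path connected and each neighborhood $U$ of a point contains a neighborhood whose loops contract in $U$. We refer to \cite{Kechris} for descriptive set theory. In a metrizable space, the $\Fsd$ sets include the open and closed sets, and they are preserved by finite unions, countable intersections, and continuous preimages. We use two classical theorems.

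\begin{theorem}[Saint Raymond \cite{SR}; see {\cite[24.20]{Kechris}}]\label{SR}
Let $f:K\to K'$ be a continuous surjection of compact metrizable spaces and $T\subseteq K'$. If $f^{-1}(T)$ is $\Fsd$, then so is $T$.
\end{theorem}

\begin{theorem}[Marde\v{s}i\'c; see {\cite[Chapter 3]{Eng}}]\label{Mar}
A map from a compact Hausdorff space $K$ to a compact metrizable space factors through a surjection onto a compact metrizable space of covering dimension at most $\dim K$.
\end{theorem}

Put $\Lambda=\pi_1(\bbh,b_0)$. For $J\subseteq\bbn$, let $\Lambda_J$ be the fundamental group of $\bigcup_{n\in J}C_n$, and write $F_k=\Lambda_{\{1,\dots,k\}}$ and $\Lambda_{>k}=\Lambda_{\{k+1,\dots\}}$. Recall from \cite{CC,Eda} that $\Lambda=\Lambda_J*\Lambda_{\bbn\setminus J}$ for finite $J$, and that the projections $\lambda\mapsto\lambda^{(k)}\in F_k$ embed $\Lambda$ in $\varprojlim F_k$. We give $\Lambda$ the inverse limit topology. Then $\Omega(\bbh,b_0)\to\Lambda$ is continuous and each $\Lambda_J$ is closed. Any sequence converging to $1$ in a profinite group is the image of $(a_n)$ under a unique continuous homomorphism on $\Lambda$.

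Each $\lambda\neq1$ is represented by a \textit{reduced} loop $\omega$, one with no null-homotopic subloop on a non-degenerate interval. This loop is unique up to reparameterization. The \textit{letters} of $\lambda$ are the gaps of the nowhere dense set $\omega^{-1}(b_0)$. Each is labeled by some $a_n^{\pm1}$, and $n$ is its \textit{index}. The reduced word $\lambda^{(k)}$ arises by cancellation from the letters of index at most $k$. Fixing such a cancellation, we regard its letters as letters of $\lambda$.

\begin{lemma}\label{letters}
\begin{enumerate}
\item Each letter of $\lambda$ is a letter of $\lambda^{(k)}$ for all large $k$.
\item Fix $l\leq k$ and $z_1,\dots,z_r\in\{a_1^{\pm1},\dots,a_l^{\pm1}\}$. Let $\Theta$ be the set of $\lambda$ such that, for every $n\geq k$, the letters of index at most $l$ in $\lambda^{(n)}$ are $z_1,\dots,z_r$ in this order. Then $\Theta$ is closed. Cutting $\lambda\in\Theta$ at its letters of index at most $l$ gives $\lambda=\lambda_0z_1\lambda_1\cdots z_r\lambda_r$, where the $\lambda_i\in\Lambda_{>l}$ depend continuously on $\lambda\in\Theta$.
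\end{enumerate}
\end{lemma}

\begin{proof}
Cut any $\lambda$ at its letters of index at most $l$. A factor lying between two mutually inverse letters is non-trivial, so it has non-trivial projection to $F_n$ for large $n$. For such $n$, no letter of index at most $l$ cancels. This proves (1) and identifies the letters of $\lambda\in\Theta$. The set $\Theta$ is an intersection of clopen sets. For $\lambda\in\Theta$ and $n\geq k$, no $z_i$ cancels in $\lambda^{(n)}$, so each $\lambda_i^{(n)}$ can be read off from $\lambda^{(n)}$.
\end{proof}

\section{Transfinite products relative to a subgroup}

Following \cite{BF}, a subgroup $H\leq\pi_1(X,x_0)$ is \textit{$(C,c_\infty)$-closed} if the following holds for every path $\alpha$ from $x_0$ and every null sequence $(\delta_n)$ at $\alpha(1)$: if all $[\alpha\cdot\delta_n\cdot\alpha^-]$ lie in $H$, then so does $[\alpha\cdot(\prod_n\delta_n)\cdot\alpha^-]$. For $H=1$, this is equivalent to well-definedness of infinite $\pi_1$-products \cite[Theorem 5.12]{Scat}.

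Fix a $(C,c_\infty)$-closed subgroup $H$, a path $\alpha$ from $x_0$, and a closed set $S\subseteq\ui$ containing $0$ and $1$. Let $\gamma$ be a path that agrees with $\alpha$ on $S$. For $s\leq t$ in $S$, call $\gamma$ \textit{good on} $[s,t]$ if $H[\alpha_s\cdot\gamma|_{[s,t]}]=H[\alpha_t]$. Define
\[c_\gamma(t)=H[\alpha_t\cdot\gamma_t^-]\qquad(t\in S).\]
Then $\gamma$ is good on $[s,t]$ if and only if $c_\gamma(s)=c_\gamma(t)$.

\begin{lemma}\label{closedfibers}
The fibers of $c_\gamma$ are closed. If $\gamma$ is good on the closure of every gap and $c_\gamma(s)\neq c_\gamma(t)$, then $c_\gamma$ takes a third value between $s$ and $t$.
\end{lemma}

\begin{proof}
Suppose $t_n\to t$ in $S$ and $c_\gamma(t_n)$ does not depend on $n$. Let $\delta_n$ follow $\alpha$ from time $t$ to time $t_n$ and return along $\gamma$. These loops form a null sequence, and $c_\gamma(t_n)=H[\alpha_t\cdot\delta_n\cdot\gamma_t^-]$. Hence $[\alpha_t\cdot\delta_n\cdot\delta_{n+1}^-\cdot\alpha_t^-]\in H$ for all $n$. Since $\prod_n(\delta_n\cdot\delta_{n+1}^-)\simeq\delta_1$, we get $[\alpha_t\cdot\delta_1\cdot\alpha_t^-]\in H$. Thus $c_\gamma(t_1)=c_\gamma(t)$.

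For the second claim, let $s<t$ and suppose $c_\gamma$ has only two values on $S\cap[s,t]$. Let $a$ be the last point of this set with value $c_\gamma(s)$, and let $b$ be the first point after $a$ with value $c_\gamma(t)$. Then $(a,b)$ is a gap and $\gamma$ is not good on $[a,b]$, a contradiction.
\end{proof}

\begin{lemma}\label{category}
Let $K_k$, $k\in\bbn$, be compact metric spaces with countable dense subsets $D_k\neq\emptyset$, and let $\prod_kD_k\subseteq T\subseteq\prod_kK_k$. If $T$ is $\Gds$, then there are $j$ and points $d_k\in D_k$, $k\neq j$, such that
\[\{y\in K_j\mid(d_1,\dots,d_{j-1},y,d_{j+1},\dots)\in T\}\]
is comeager. If $T$ is $\Fs$, they can be chosen so that this set is all of $K_j$.
\end{lemma}

\begin{proof}
Write $T=\bigcup_mT_m$ with each $T_m$ a $G_\delta$ set, respectively a closed set. Give each $D_k$ the discrete topology. Then $D=\prod_kD_k$ is Polish and is covered by the $G_\delta$ sets $T_m\cap D$. By the Baire category theorem, some $T_m$ is dense in a basic open set $\{d_1\}\times\dots\times\{d_{j-1}\}\times\prod_{k\geq j}D_k$.

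For each $y\in D_j$, the tails that complete $(d_1,\dots,d_{j-1},y)$ to a point of $T_m$ form a dense $G_\delta$ in $\prod_{k>j}D_k$. As $D_j$ is countable, a single tail $(d_k)_{k>j}$ works for all $y\in D_j$. The corresponding section of $T_m$ is a $G_\delta$, respectively closed, subset of $K_j$ containing $D_j$.
\end{proof}

The conclusion of the next theorem, taken over all $\alpha$ and $S$, is the definition of well-defined transfinite $\Pi_1$-products relative to $H$ in \cite{BF,Dense}. For scattered $S$, it is \cite[Theorem 6.6]{Scat}. The $\Fs$ case has a known commutative analogue: the ideal generated by the convergent sequences in $\mathbb{Q}\cap\ui$ lies in no proper $\Fs$ ideal (see \cite{Kwela}).

\begin{theorem}\label{relative}
Let $H$ be $(C,c_\infty)$-closed, and suppose that $H$ is either locally $\Fs$, or normal and locally $\Gds$. If $\beta$ agrees with $\alpha$ on $S$ and is good on the closure of every gap, then $[\alpha\cdot\beta^-]\in H$.
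\end{theorem}

\begin{proof}
Suppose not, so that $c_\beta(0)\neq c_\beta(1)$. Repeated use of Lemma \ref{closedfibers} gives $0=s_0<s_1<\cdots$ in $S$ with $c_\beta(s_k)\notin\{c_\beta(s_{k-1}),c_\beta(1)\}$. Thus $\beta$ is not good on any $J_k=[s_{k-1},s_k]$. Let $s=\lim s_k$.

Let $K_k$ be the power set of the set of gaps in $J_k$, with the product topology, and let $D_k\subseteq K_k$ consist of the finite sets. For a set $z$ of gaps, let $\gamma^z$ equal $\beta$ on the gaps in $z$ and $\alpha$ elsewhere. The function $(z,t)\mapsto\gamma^z(t)$ is continuous. This is clear for $t\notin S$, and for $t\in S$ it follows from $\alpha(t)=\beta(t)$. Put
\[R_k=\{y\in K_k\mid\gamma^y\text{ is good on }J_k\}.\]
Then $D_k\subseteq R_k\neq K_k$.

When $H$ is normal, we may assume that no $R_k$ is comeager. Indeed, goodness then means congruence to the corresponding subpath of $\alpha$ modulo $H$, and this congruence does not depend on the path used to reach the basepoint. So we may interchange $\alpha$ and $\beta$ on any collection of the $J_k$ without affecting the properties above. An interchange on $J_k$ replaces $R_k$ by the image, under complementation, of a set disjoint from $R_k$. We perform it whenever $R_k$ is comeager.

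Let $U$ be the neighborhood given by Definition \ref{localdef} for the path $\alpha_s$. Choose $n$ such that $\alpha$ and $\beta$ map $[s_n,s]$ into $U$, and set
\[T=\Big\{z\in\prod_{k>n}K_k\ \Big|\ \gamma^z\text{ is good on }[0,s]\Big\}.\]
Definition \ref{localdef}, applied to $\delta_z=\alpha|_{[s_n,s]}^-\cdot\gamma^z|_{[s_n,s]}$, shows that $T$ is $\Fs$ in the first case and $\Gds$ in the second.

Suppose $z_k\in D_k$ for all $k\neq j$. Then $c_{\gamma^z}(s_{j-1})=c_{\gamma^z}(0)$. Also $c_{\gamma^z}(s_k)$ is constant for $k\geq j$, and so equals $c_{\gamma^z}(s)$ by Lemma \ref{closedfibers}. Therefore $z\in T$ if and only if $z_j\in R_j$. In particular $\prod_{k>n}D_k\subseteq T$, and the section given by Lemma \ref{category} is $R_j$. So $R_j=K_j$ in the first case and $R_j$ is comeager in the second. Either is a contradiction.
\end{proof}

\begin{example}\label{examples}
In a $\pi_1$-shape injective space, the null-homotopic loops form a closed set. Now let $X$ be an increasing union of open subspaces $X_k$, in each of which the null-homotopic loops form a closed set. Every disk in $X$ lies in some $X_k$, so the trivial subgroup is locally $\Fs$. This applies to the harmonic archipelago, which is not homotopically Hausdorff: take $X_k$ to be the complement of the summits of all but the first $k$ hills. The trivial subgroup is also locally $\Fs$ in any metric space where the null-homotopic members of each compact family of loops bound disks from a $\sigma$-compact family of maps.
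\end{example}

\section{Spaces with a totally disconnected singular set}

In this section, $X$ and $Z$ are as in Theorem \ref{main}(b), and $X$ has well-defined infinite $\pi_1$-products. We show that $X$ has a based form of the $1$-$UV_0$ property of \cite{CMRZZ}. The last step of the proof follows Pawlikowski \cite{Paw}.

\begin{lemma}\label{uv}
Let $U$ be an open neighborhood of $x$, and let $(\delta_n)$ be a null sequence in $\Omega(U,x)$ of loops that contract in $X$. Then all but finitely many $\delta_n$ contract in $U$.
\end{lemma}

\begin{proof}
We may assume $x\in Z$. For $z\in2^{\bbn}$, put $\delta^z=\prod_n\delta_n^{z_n}$, where $\delta_n^0$ is constant. Consider the subgroupoid of $\Pi_1(U)$ generated by the subpaths of the $\delta_n$ between rational times and by the paths in $U\setminus Z$ joining endpoints of such subpaths. It is countable, because $U\setminus Z$ is second countable and $LC^1$. We claim that it contains every $[\delta^z]$.

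By hypothesis, $\delta^z$ bounds a disk $\Delta:D^2\to X$. Let $e\in\partial D^2$ be the basepoint and $Q$ its component in $\Delta^{-1}(Z)$. Then $\Delta(Q)=\{x\}$. Let $\widehat Q$ be the union of $Q$ and its bounded complementary domains in $\bbr^2$. Redefine $\Delta$ to equal $x$ on $\widehat Q$, which does not change its boundary values. By Zoretti's theorem, every neighborhood of $\widehat Q$ in $\bbr^2$ contains a closed disk that has $\widehat Q$ in its interior and whose boundary $J$ misses $\Delta^{-1}(Z)$. Choose this disk so that $\Delta$ maps its intersection with $D^2$ into $U$, and so that $J$ is smooth and crosses $\partial D^2$ transversally at rational times.

The component of $e$ in that intersection is a disk bounded by finitely many arcs of $J$ and of $\partial D^2$, one of which has $e$ in its interior. So, for some rational $t<1$, the path $\delta^z|_{[t,1]}$ is homotopic in $U$ to a finite concatenation of generators and their reverses. The path $\delta^z|_{[0,t]}$ is already such a concatenation. This proves the claim.

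The relation $[\delta^z]=[\delta^{z'}]$ in $\pi_1(U,x)$ therefore has countably many classes. They are analytic, so they have the Baire property, and one of them is comeager in a cylinder of $2^{\bbn}$. For every large $n$, that class contains two points that differ exactly in coordinate $n$. Cancelling their common initial and terminal factors gives $[\delta_n]=1$ in $\pi_1(U,x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first prove (1) $\Rightarrow$ (4). In case (a), this is Theorem \ref{relative} with $H=1$. In case (b), let $\alpha$ and $\beta$ agree on $S$ and be homotopic on each closed gap. The homotopies can be chosen with diameters tending to $0$. Otherwise there are $\epsilon>0$ and distinct gaps $I_n$, converging to a point $t$, on which no homotopy has diameter at most $\epsilon$. Conjugate the loops $\alpha|_{\overline{I_n}}\cdot\beta|_{\overline{I_n}}^-$ to $\alpha(t)$ along $\alpha$. The resulting null sequence contradicts Lemma \ref{uv} for the $\epsilon/2$-ball about $\alpha(t)$. Homotopies with diameters tending to $0$ combine with the constant homotopy on $S$ to give $\alpha\simeq\beta$.

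For (4) $\Rightarrow$ (3), represent a word by a reduced loop $\omega$ and take $S=\omega^{-1}(b_0)$. The implications (3) $\Rightarrow$ (1) and (4) $\Rightarrow$ (2) $\Rightarrow$ (1) are immediate. The last two statements follow from \cite[Theorem 1.2]{Scat} and \cite[Theorem 1.2]{Dense}.
\end{proof}

\section{A normal subgroup that detects a non-scattered word}

The subgroup constructed here is defined by a smallness condition on supports, as is the subgroup $N_0$ of \cite{Dense}. Our supports are those of Fox derivatives, and our notion of smallness is modeled on the ideal of sets with null closure \cite{FS}. Define $f,g:\bbh\to\bbh$ by $f\circ\ell_n=\ell_{2n-1}$ and $g\circ\ell_n=\ell_{2n}\cdot\ell_{2n-1}$.

\begin{proposition}\label{subgroup}
For each $w\in\Lambda\setminus Sc$, there are a metrizable profinite group $G$, a continuous homomorphism $h:\Lambda\to G$, and an $\Fsd$ normal subgroup $M\trianglelefteq G$ such that $N=h^{-1}(M)$ satisfies:
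\begin{enumerate}
\item $\bigcap_kN\Lambda_{>k}=N$,
\item $f_\#(a_n)N=g_\#(a_n)N$ for all $n$,
\item $f_\#(w)N\neq g_\#(w)N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\omega$ be the reduced representative of $w$. The map $t\mapsto[\omega_t]$ from $\omega^{-1}(b_0)$ to $\Lambda$ is continuous and injective. Define the \textit{position} of a letter $(s,t)$ to be $[\omega_s]$ if its label is some $a_n$, and $[\omega_t]$ if its label is some $a_n^{-1}$. Since $\omega$ is reduced, the finitely many letters of index $n$ have distinct positions.

Free groups are residually finite. We may therefore choose a strictly decreasing sequence of open normal subgroups $\Lambda^n$ of finite index in $\Lambda$, with trivial intersection, such that the positions of the letters of index $n$ are distinct modulo $\Lambda^n$. Let $\Gamma=\varprojlim\Lambda/\Lambda^n$, let $\chi:\Lambda\to\Gamma$ be the natural continuous injection, and let $\Gamma^n$ be the kernel of $\Gamma\to\Lambda/\Lambda^n$.

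Since $w\notin Sc$, the set $\omega^{-1}(b_0)$ contains a Cantor set. Its image $Q$ under $t\mapsto\chi[\omega_t]$ carries a non-atomic Borel probability measure $\mu$. For clopen $U\subseteq\Gamma$, put $\nu(U)=\sup_{v\in\Gamma}\mu(vU)$. This function is subadditive and left invariant. Moreover $\nu(\Gamma^n)\to0$, since otherwise compactness would give an atom of $\mu$.

Let $\mathcal T$ be the set of all cosets of all the $\Gamma^n$. Its power set $\mathcal P(\mathcal T)$ is a compact group under symmetric difference. Put $G=\mathcal P(\mathcal T)\rtimes\Gamma$, where $\Gamma$ acts by left translation. This is a closed subgroup of the product of the finite groups $\mathcal P(\Gamma/\Gamma^n)\rtimes\Gamma/\Gamma^n$. Define $h$ by
\[h(a_{2n-1})=(\emptyset,\chi(a_n)),\qquad h(a_{2n})=(\{\Gamma^n\},1).\]
Call $\xi\subseteq\mathcal T$ \textit{negligible} if, for each $\epsilon>0$, some clopen set $U$ with $\nu(U)<\epsilon$ contains all but finitely many members of $\xi$. Then $M=\{(\xi,1)\mid\xi\text{ is negligible}\}$ is a normal subgroup. It is $\Fsd$ because $\Gamma$ has only countably many clopen sets. Finite sets are negligible, which gives (2).

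For (1), let $G^n$ be the closed subgroup of pairs $(\xi,v)$ such that $v\in\Gamma^n$ and every member of $\xi$ is contained in $\Gamma^n$. It contains $h(\Lambda_{>k})$ for large $k$, so it suffices to show $\bigcap_nMG^n=M$. If $(\xi,v)$ lies in this intersection, then $v=1$, and for every $n$ the members of $\xi$ not contained in $\Gamma^n$ form a negligible set. Since $\nu(\Gamma^n)\to0$, the set $\xi$ is negligible.

For (3), compute in each finite quotient. This gives $hf_\#(w)=(\emptyset,\chi(w))$ and $hg_\#(w)=(\xi,\chi(w))$, where $\xi$ consists of the cosets $\chi(u)\Gamma^n$ with $n\in\bbn$ and $u$ the position of a letter of index $n$. No two of these cosets cancel, by the choice of $\Lambda^n$. Each point of our Cantor set is a limit of distinct letters, whose indices tend to infinity. Hence a clopen set $U$ containing all but finitely many members of $\xi$ contains $Q$, and so $\nu(U)=1$. Thus $\xi$ is not negligible.
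\end{proof}

\section{Realization by a Peano continuum}

\begin{theorem}\label{realize}
Let $h:\Lambda\to G$ be a continuous homomorphism to a metrizable profinite group, let $M\trianglelefteq G$ be $\Fsd$, and suppose $N=h^{-1}(M)$ satisfies $\bigcap_kN\Lambda_{>k}=N$. Then $\bbh$ embeds in a homotopically Hausdorff Peano continuum $X$ with $\dim X\leq2$ such that $\Lambda\to\pi_1(X)$ has kernel $N$ and the null-homotopic loops form an $\Fsd$ subset of $\Omega(X,x)$ for each $x\in X$.
\end{theorem}

We will build a one-dimensional Peano continuum $A$ that contains one circle for each loop to be killed. It comes with two maps to $\bbh$: a map $\phi$ that sends the circles to these loops, and a map $q$ that collapses them. The space $X$ will be the double mapping cylinder of $(\phi,q)$ and $q$. Its fundamental group is an amalgamated product, and most of the work lies in bounding the Borel class of the amalgamated subgroup. Coding analytic sets by path components of compacta is an idea of Becker \cite{Becker}. Gaining local connectedness from a null sequence of arcs is a device used in \cite{CMRZZ}.

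\subsection{The continuum $A$}

Replacing $G$ by the closure of $h(\Lambda)$, assume that $h$ has dense image. Let $\widehat\bbh\to\bbh$ be the inverse limit of the finite regular coverings determined by $h$. The space $\widehat\bbh$ is compact metrizable, and $G$ acts freely and transitively on each fiber. Fix $\hat b_0$ over $b_0$, so that the lift of a loop $\delta$ from $\hat b_0$ ends at $h[\delta]\hat b_0$.

The loops representing elements of $N$ form a Borel subset of $\Omega(\bbh,b_0)$. This set is therefore the image of a continuous map $p\mapsto\phi_p$ on a $G_\delta$ set $P\subseteq2^{\bbn}$. Put $S^1=\bbr/\mathbb Z$ and $L=P\times S^1$, and define $\phi:L\to\bbh$ by $\phi(p,t)=\phi_p(t)$. Let $\hat\phi:P\times\bbr\to\widehat\bbh$ be the lift with $\hat\phi(p,0)=\hat b_0$. Since $\hat\phi(p,t+1)=h[\phi_p]\hat\phi(p,t)$, the orbit $M\hat\phi(p,t)$ depends only on the image of $(p,t)$ in $L$. We call it the \textit{distinguished orbit} of that point.

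A \textit{window} is the image $W\subseteq S^1$ of a closed interval that has rational endpoints and length in $(0,1)$. Fix such an interval for each $W$. Restricting $\hat\phi$ to it gives a lift $\sigma_W:P\times W\to\widehat\bbh$ of $\phi$.

\begin{lemma}\label{compactify}
There is a one-dimensional metrizable compactification $B$ of $L$ such that:
\begin{enumerate}
\item $\phi$ and the coordinate maps $\rho:L\to2^{\bbn}$ and $\theta:L\to S^1$ extend over $B$;
\item each $\sigma_W$ extends over the closure $B_W$ of $P\times W$;
\item every path in $B$ that meets $B\setminus L$ is constant;
\item every continuum in $B$ that meets $L$ lies in a circle $\{p\}\times S^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend each $\sigma_W$ over $L$ using a retraction $S^1\to W$. The closure of the joint graph of these countably many maps and of $\phi,\rho,\theta$ is a metrizable compactification satisfying (1) and (2). Any larger compactification satisfies them too. We describe two ways to enlarge a metrizable compactification $K$ of $L$.

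First, $\dim\beta L=\dim L=1$, so Theorem \ref{Mar} applied to $\beta L\to K$ gives a larger one of dimension one.

Second, $K\setminus L$ is $\sigma$-compact. Choose countably many non-empty compact sets $Q_i\subseteq K\setminus L$ such that each point of $K\setminus L$ lies in arbitrarily small $Q_i$. Let $R\subseteq\bbr^2$ be a pseudo-arc, and let $r:(0,\infty)\to\bbr^2$ be a bounded map whose set of limit points at $0$ is $R$. Let $K'$ be the closure of $\{(x,(r(d(x,Q_i)))_i)\mid x\in L\}$. At a point $(x,y)\in K'$, we have $y_i=r(d(x,Q_i))$ if $x\notin Q_i$, and $y_i\in R$ if $x\in Q_i$. Along a path in $K'$, the function $d(x,Q_i)$ is either always or never zero, since otherwise $y_i$ would accumulate on all of $R$ at a single time. So a path meeting $K'\setminus L$ has constant $x$. Each $y_i$ is then constant too, because $R$ contains no arc.

Apply the two operations alternately and let $B$ be the inverse limit. It is a one-dimensional compactification of $L$. Maps between compactifications send remainder to remainder, so (3) holds. Finally, a point of $B$ with $\rho$-value in $P$ is the limit of a sequence that already converges in $L$. Hence $\rho^{-1}(p)=\{p\}\times S^1$ for $p\in P$, which gives (4).
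\end{proof}

Fix a metric $d\leq1$ on $B$ and a basepoint $*\in P\times\{0\}$. Choose finite sets $\{*\}=V_0\subseteq V_1\subseteq\cdots\subseteq L$ such that every point of $B$ is within $2^{-n}$ of $V_n$. For each $n$, join each pair of distinct points of $V_n$ at distance at most $2^{2-n}$ by a new arc whose length is their distance. Enumerate and orient these arcs as $e_1,e_2,\dots$. Let $A=B\cup\bigcup_ie_i$, with the glued metric, which extends $d$.

Since $\diam e_i\to0$, the space $A$ is compact, and it is one-dimensional by the countable sum theorem. For $x\in B$, choose $x_n\in V_n$ within $2^{-n}$ of $x$. Consecutive points $x_n,x_{n+1}$ are equal or joined by an arc, so $x_n$ is joined to $x$ by a path of length at most $3\cdot2^{-n}$. If $y\in B$ and $d(x,y)\leq2^{-n}$, then $x_n$ and $y_n$ are equal or joined by an arc. Thus $A$ is a Peano continuum.

Extend $\phi$ over $A$ by sending the $e_i$ to paths with diameters tending to $0$. Let $q:A\to\bbh$ collapse $B$ to $b_0$ and send $e_i$ to $\ell_i$. Put
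\[E=q_\#\pi_1(A,*)\leq\Lambda.\]

For a path $\gamma$ with endpoints in $B$, write $\lb\gamma\rb=[q\circ\gamma]\in\Lambda$. Call $\gamma$ \textit{clean} if it maps each component of $\gamma^{-1}(A\setminus B)$ homeomorphically onto the interior of some $e_i$. These components are its \textit{crossings}. Straightening each excursion from $B$ within its own image makes any such path clean. The splitting $\Lambda=\Lambda_{\{i\}}*\Lambda_{\bbn\setminus\{i\}}$ gives the following fact.
\begin{itemize}
\item[($\dagger$)] If $\gamma$ is clean, crosses $e_i$, and has $\lb\gamma\rb=1$, then it has a subloop $e\cdot\gamma'\cdot e^-$ in which $e$ is a crossing of $e_i$ and $\lb\gamma'\rb=1$.
\end{itemize}

Let $\gamma$ be clean. Call an open subset $O$ of the interior of its domain \textit{prunable} if, on the closure of each component of $O$, the path $\gamma$ is a loop based in $B$ with trivial class in $\Lambda$. For a loop defined on $S^1$, we also require $O\neq S^1$. Making $\gamma$ constant on these components gives a clean path $\gamma^O$. Projection to each $F_k$ shows that $\lb\gamma^O\rb=\lb\gamma\rb$. The union of a chain of prunable sets is prunable, by continuity of $\gamma$ and of $\Omega(\bbh,b_0)\to\Lambda$.

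So there is a maximal prunable set $O$. By ($\dagger$), no subpath of $\gamma^O$ that contains a crossing has trivial class. Hence $q\circ\gamma^O$ is reduced apart from pauses, and the crossings of $\gamma^O$ are the letters of $\lb\gamma\rb$. We call such a path \textit{taut}. Every element of $E$ is the class of a taut loop at $*$.

\subsection{The kernel of $q_\#$}

A \textit{$W$-path} is a clean path that meets $B$ only in $B_W$. Since $B_W$ contains $\theta^{-1}(\operatorname{int}W)$, there is $\eta_0>0$ such that each subset of $B$ of diameter less than $\eta_0$ lies in some $B_W$.

\begin{lemma}\label{window}
For each window $W$, there is a continuous homomorphism $\Psi_W:\Lambda\to G$ such that, for every $W$-path $\gamma$, the lift of $\phi\circ\gamma$ from $\sigma_W(\gamma(0))$ ends at $\Psi_W\lb\gamma\rb\,\sigma_W(\gamma(1))$.
\end{lemma}

\begin{proof}
The lift ends at $\tau(\gamma)\sigma_W(\gamma(1))$ for a unique $\tau(\gamma)\in G$, and $\tau$ is multiplicative. Let $G'\trianglelefteq G$ be open. Since $\widehat\bbh/G'\to\bbh$ is a covering and $\sigma_W$ is a continuous lift on the compact set $B_W$, there is $\eta>0$ such that $\tau(\gamma)\in G'$ whenever $\diam\gamma<\eta$. We may therefore define $\Psi_W(a_i)=\tau(e_i)$ if both ends of $e_i$ lie in $B_W$, and $\Psi_W(a_i)=1$ otherwise.

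Choose $k$ with $\diam e_i<\eta$ for $i>k$. Any $W$-path is a finite concatenation of crossings of $e_1,\dots,e_k$ and of $W$-paths of diameter less than $\eta$ that cross none of these arcs. Hence $\tau(\gamma)$ and $\Psi_W\lb\gamma\rb$ agree modulo $G'$. As $G'$ was arbitrary, they are equal.
\end{proof}

\begin{lemma}\label{kernel}
The normal closure of $\phi_\#(\ker q_\#)$ in $\Lambda$ is $N$.
\end{lemma}

\begin{proof}
The circles $\{p\}\times S^1$ show that $\phi_\#(\ker q_\#)$ contains a conjugate of every element of $N$. For the other inclusion, call a loop $\gamma$ in $A$ \textit{$M$-trivial} if a lift of $\phi\circ\gamma$ ends in the $M$-orbit of its initial point. Since $M$ is normal, this depends on neither the lift nor the basepoint, so we regard loops as maps on $S^1$. Loops in $B$ are $M$-trivial by Lemma \ref{compactify}.

Suppose a clean loop $\gamma$ with $\lb\gamma\rb=1$ is not $M$-trivial. If it crosses $e_1$, then by ($\dagger$) it has the cyclic form $e\cdot\gamma'\cdot e^-\cdot\gamma''$, where $\gamma'$ and $\gamma''$ are loops of trivial class. One of these is not $M$-trivial. Prune the open arc complementary to its domain. Repeating this step gives prunable sets $O_1\subseteq O_2\subseteq\cdots$ such that $\gamma^{O_k}$ is not $M$-trivial and crosses none of $e_1,\dots,e_k$. Their union $O$ is prunable, and $\gamma^O$ lies in $B$.

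The loops $\gamma^{O_k}$ converge uniformly to $\gamma^O$. Indeed, $\gamma$ varies little on the short components of $O$, and $O_k$ eventually contains all but short end segments of the finitely many others. Cut $S^1$ at finitely many points outside $O$ into arcs on which $\gamma^O$ has diameter less than $\eta_0/2$. This is possible because $\gamma^O$ is constant on the components of $O$. For large $k$, the restrictions of $\gamma^{O_k}$ and $\gamma^O$ to each arc are $W$-paths for a common $W$. They have the same endpoints and the same class in $\Lambda$. By Lemma \ref{window}, lifts of $\phi\circ\gamma^{O_k}$ and $\phi\circ\gamma^O$ that start together also end together. So $\gamma^{O_k}$ is $M$-trivial, a contradiction.
\end{proof}

By Lemma \ref{kernel}, the formula $\psi\lb\gamma\rb=\phi_\#[\gamma]N$ defines a homomorphism $\psi:E\to\Lambda/N$. We use $h$ to regard $\Lambda/N$ as a subgroup of $G/M$.

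\begin{lemma}\label{pieces}
There are countably many closed sets $\Theta_j\subseteq\Lambda$ covering $E$, and continuous maps $\psi_j:\Theta_j\to G$, such that $\psi(\lambda)=\psi_j(\lambda)M$ for all $\lambda\in E\cap\Theta_j$.
\end{lemma}

\begin{proof}
Take $l,k,z_1,\dots,z_r$ and $\Theta$ as in Lemma \ref{letters}, and identify each $z_i$ with an oriented arc of $A$. Let $u_i$ be the terminal point of $z_i$ and $v_i$ the initial point of $z_{i+1}$, with $u_0=v_r=*$. Choose windows $W_0,\dots,W_r$ with $u_i,v_i\in B_{W_i}$. Let $j$ range over the countably many choices of all these data. Define $\Theta_j$ to be the set of $\lambda\in\Theta$ such that, for every $i$, each letter of $\lambda_i$ names an arc with both ends in $B_{W_i}$. This set is closed. Put
\[\psi_j(\lambda)=\Psi_{W_0}(\lambda_0)\,\tau_1\,\Psi_{W_1}(\lambda_1)\cdots\tau_r\,\Psi_{W_r}(\lambda_r),\]
where $\tau_i\in G$ is such that the lift of $\phi\circ z_i$ from $\sigma_{W_{i-1}}(v_{i-1})$ ends at $\tau_i\sigma_{W_i}(u_i)$.

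Let $\lambda\in E\cap\Theta_j$, and represent it by a taut loop $\gamma_0\cdot z_1\cdot\gamma_1\cdots z_r\cdot\gamma_r$. The endpoints of each component of $\gamma_i^{-1}(B)$ map into the closed set $B_{W_i}$. On such a component, $\gamma_i$ is either constant or runs in a circle $\{p\}\times S^1$. In the latter case, replace it by the arc, or constant path, in $\{p\}\times W_i$ with the same endpoints. The new image lies in the old one, except possibly for the finitely many components whose $\theta$-image covers $S^1\setminus W_i$. So the result is continuous, and it is a $W_i$-path of class $\lambda_i$. The points $\sigma_{W_0}(*)$ and $\sigma_{W_r}(*)$ lie in the distinguished orbit $M\hat b_0$. Lemma \ref{window} now gives $\psi(\lambda)=\psi_j(\lambda)M$.

It remains to show that the $\Theta_j$ cover $E$. Let $\gamma$ be a taut loop. Deleting its crossings of $e_1,\dots,e_l$ leaves finitely many closed intervals. For each of them, consider the values of $\theta\circ\gamma$ at its endpoints and at the endpoints of the crossings it contains. It suffices to find $l$ for which none of these sets is dense in $S^1$, since each then lies in a window and we may take $k$ large.

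If there is no such $l$, choose an offending interval $[s_l,t_l]$ for each $l$, and pass to a subsequence with $s_l\to s$ and $t_l\to t$. No crossing meets $(s,t)$. For large $l$, all the values in question are therefore close to $\theta\gamma(s)$ or $\theta\gamma(t)$, which contradicts density.
\end{proof}

\subsection{The image of $q_\#$}

Read the reduced word $\lambda^{(k)}$ as a sequence of oriented arcs $z_1,\dots,z_r$. Its \textit{joints} are the pairs $(u_i,v_i)$, $0\leq i\leq r$, defined as in the last proof. Write $B\setminus L$ as a union of countably many non-empty compact sets $Q_j$.

\begin{lemma}\label{image}
An element $\lambda\in\Lambda$ lies in $E$ if and only if the following hold for every rational $\epsilon>0$.
\begin{enumerate}
\item There is $m$ such that, for every $k$, some clean loop at $*$ is a concatenation of $m$ paths of diameter at most $\epsilon$, and its crossings of $e_1,\dots,e_k$ spell the reduced word $\lambda^{(k)}$.
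\item For every $j$, there is $l$ such that, for all $k\geq l$, each joint $(u,v)$ of $\lambda^{(k)}$ with $d(u,v)\geq\epsilon$ satisfies $d(u,Q_j)\geq1/l$.
\end{enumerate}
In particular, $E$ is $\Fsd$.
\end{lemma}

\begin{proof}
The last statement follows because each condition on $\lambda^{(k)}$ is clopen.

Let $\lambda=\lb\gamma\rb$ for a taut loop $\gamma$. Divide $\gamma$ into $m$ pieces of diameter at most $\epsilon$. Each cancellation among its crossings of $e_1,\dots,e_k$ can be carried out by making a subloop constant, and this increases the diameter of no piece. So (1) holds.

If (2) fails, there are joints $(\gamma(s_k),\gamma(t_k))$ of $\lambda^{(k)}$, for a sequence of $k$ tending to infinity, with $s_k\to s$, $t_k\to t$, $\gamma(s)\in Q_j$, and $d(\gamma(s),\gamma(t))\geq\epsilon$. No crossing meets $(s,t)$, by Lemma \ref{letters}(1). So $\gamma|_{[s,t]}$ is a non-constant path in $B$ that meets $B\setminus L$, contrary to Lemma \ref{compactify}.

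Conversely, suppose $\lambda\neq1$ satisfies (1) and (2). Let $\omega$ be its reduced representative, put $K=\omega^{-1}(b_0)$, and let $\tilde\omega=q^{-1}\circ\omega:\ui\setminus K\to A$. We complete $\tilde\omega$ to a loop.

\textit{One-sided limits.} At each $t\in K$, the map $\tilde\omega$ has a left limit $u(t)\in B$ and a right limit $v(t)\in B$, where we set $u(0)=v(1)=*$. Otherwise there are $\epsilon$ and a monotone sequence of points, in distinct letters, whose consecutive images are more than $\epsilon$ apart. For large $k$, the loop in (1) visits $m+1$ consecutive such images in order, which is impossible. For each $k$, the point $t$ determines a joint of $\lambda^{(k)}$. By Lemma \ref{letters}(1), these joints converge to $(u(t),v(t))$.

\textit{Each jump spans an arc.} Call $t$ a \textit{jump} if $u(t)\neq v(t)$. In this case $u(t)\in L$, by (2). The loop in (1) connects the two points of the $k$-th joint at $t$ by a subpath in $B\cup\bigcup_{i>k}e_i$. A Hausdorff limit of the images of these subpaths is a continuum in $B$ containing $u(t)$ and $v(t)$. It lies in a circle $\{p\}\times S^1$. Let $\kappa_t$ be an arc of least diameter from $u(t)$ to $v(t)$ in that circle.

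\textit{The arcs form a null family.} Let $\epsilon$ and $m$ be as in (1), and take any $m+1$ jumps. For large $k$ they determine distinct joints, so one of the corresponding subpaths lies within a single piece of the loop in (1). One of the jumps has this property for infinitely many $k$. It has a limit continuum of diameter at most $\epsilon$, so $\diam\kappa_t\leq\epsilon$. Hence at most $m$ jumps have $\diam\kappa_t>\epsilon$.

Now insert $\kappa_t$ at each of the countably many jumps, and assign the value $u(t)=v(t)$ to every other $t\in K$. This gives a continuous loop at $*$ whose image under $q$ is $\omega$ with pauses. So $\lambda\in E$.
\end{proof}

\subsection{The continuum $X$}

Embed $E$ in $\Lambda$ by inclusion and in $(G/M)\times\Lambda$ by $\lambda\mapsto(\psi(\lambda),\lambda)$. Form the amalgamated product
\[\mathbb G=\big((G/M)\times\Lambda\big)*_E\Lambda.\]

\begin{lemma}\label{wordproblem}
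In any finite product of spaces that are alternately $G\times\Lambda$ and $\Lambda$, the tuples whose product in $\mathbb G$ is trivial form an $\Fsd$ set.
\end{lemma}

\begin{proof}
We use induction on the length. For length one, the set is $M\times\{1\}$ or $\{1\}$. By the normal form theorem, a longer tuple has trivial product if and only if some entry lies in the amalgamated subgroup and the shorter tuple, obtained by moving that entry to the other factor and merging it with its neighbors, has trivial product. Since finite unions preserve $\Fsd$, we may fix the entry.

An entry $(y,\lambda)\in G\times\Lambda$ lies in the amalgamated subgroup exactly when $\lambda\in E$ and, for every $j$, either $\lambda\notin\Theta_j$ or $y^{-1}\psi_j(\lambda)\in M$. This condition is $\Fsd$ by Lemmas \ref{pieces} and \ref{image}. The entry moves to $\lambda$, so the shorter tuple depends continuously on the given one, and the induction hypothesis applies.

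For an entry $\lambda\in\Lambda$, the condition is that $\lambda\in E$ and, for every $j$, either $\lambda\notin\Theta_j$ or the shorter tuple formed with $(\psi_j(\lambda),\lambda)$ has trivial product. This is again $\Fsd$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{realize}]
Let $X$ be the double mapping cylinder of
\[\bbh\times\bbh\xleftarrow{\ (\phi,q)\ }A\xrightarrow{\ q\ }\bbh.\]
It is a Peano continuum, and $\dim X\leq2$ by the countable sum theorem. Let $X_0$ and $X_1$ be the open sets where the cylinder coordinate is less than $2/3$ and greater than $1/3$, respectively. They deformation retract onto $\bbh\times\bbh$ and $\bbh$. Take $x_0=(*,1/2)$. Van Kampen's theorem and Lemma \ref{kernel} give
\[\pi_1(X,x_0)\cong\big((\Lambda/N)\times\Lambda\big)*_E\Lambda\ \leq\ \mathbb G.\]
Both factors embed in the amalgamated product. In particular, the inclusion of $\bbh\times\{b_0\}$ has kernel $N$.

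\textit{$X$ is homotopically Hausdorff.} Suppose a class in $\pi_1(X,x)$ has representatives in every neighborhood of $x$, and choose $i$ with $x\in X_i$. The deformation retraction carries it to a class with arbitrarily small representatives at a point of $\bbh\times\bbh$ or of $\bbh$. The earring is locally contractible away from $b_0$, and its sufficiently small loops at $b_0$ represent elements of $\Lambda_{>k}$. Since the factors embed, the equalities $\bigcap_kN\Lambda_{>k}=N$ and $\bigcap_k\Lambda_{>k}=1$ show that the class is trivial.

\textit{The null-homotopic loops form an $\Fsd$ set.} Change of basepoint is continuous, so we work at $x_0$. For a rational partition $0=t_0<\dots<t_r=1$, let $\mathcal U\subseteq\Omega(X,x_0)$ be the open set of loops that map the successive intervals alternately into $X_0$ and $X_1$. These countably many sets cover $\Omega(X,x_0)$. It therefore suffices to show that the set $T$ of null-homotopic members of one $\mathcal U$ is $\Fsd$.

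For $0<i<r$, let $\pi_i(\gamma)\in A$ be the $A$-coordinate of $\gamma(t_i)$. Choose a metrizable compactification $\overline{\mathcal U}$ over which the $\pi_i$ extend, and a surjective path $c:\ui\to A$ with $c(0)=*$. The compact space
\[\mathcal V=\{(\gamma,s)\in\overline{\mathcal U}\times\ui^{r-1}\mid c(s_i)=\pi_i(\gamma)\text{ for all }i\}\]
projects onto $\overline{\mathcal U}$. The preimage $\mathcal V'$ of the Polish space $\mathcal U$ is a $G_\delta$ in $\mathcal V$.

Given $(\gamma,s)\in\mathcal V'$, join $x_0$ to $\gamma(t_i)$ by $c|_{[0,s_i]}\times\{1/2\}$ followed by a vertical segment. This writes $[\gamma]$ as a product of $r$ loops, alternately in $X_0$ and $X_1$, that depend continuously on $(\gamma,s)$. Apply the retractions, pass to homotopy classes, and apply $h$ to the first coordinates of the $X_0$-factors. We obtain a continuous map from $\mathcal V'$ to tuples as in Lemma \ref{wordproblem}, and the tuple has trivial product exactly when $\gamma\in T$. So the preimage of $T$ is $\Fsd$ in $\mathcal V'$, and hence in $\mathcal V$. By Theorem \ref{SR}, $T$ is $\Fsd$.
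\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Apply Theorem \ref{realize} to the data of Proposition \ref{subgroup}, and compose $f$ and $g$ with the embedding $\bbh\to X$. The induced homomorphisms agree on every $a_n$ but not on $w$. One-dimensional continua are $\pi_1$-shape injective, so Theorem \ref{main} rules out $\dim X\leq1$.
\end{proof}

\section{A remark on a fixed pair of maps}

Theorem \ref{sharp} treats one word at a time. This is unavoidable: in a Polish space, the conclusion of \cite[Theorem 1.2]{Scat} is never optimal for an individual pair of maps.

\begin{proposition}
Let $X$ be a path-connected, homotopically Hausdorff Polish space. If $f,g:(\bbh,b_0)\to(X,x)$ satisfy $f_\#(a_n)=g_\#(a_n)$ for all $n$, then $f_\#(w)=g_\#(w)$ for some $w\notin Sc$.
\end{proposition}

\begin{proof}
Index the gaps of the ternary Cantor set by $\bbn$, and order $\bbn$ accordingly. For $D\subseteq\bbn$, let $\omega^D$ traverse $\ell_n$ on the $n$-th gap for each $n\in D$ and equal $b_0$ elsewhere. Then $[\omega^D]\in Sc$ if and only if $D$ is a scattered suborder. The set $\{D\mid f\circ\omega^D\simeq g\circ\omega^D\}$ is analytic, and it contains every scattered $D$ by \cite[Theorem 1.2]{Scat}. The scattered suborders form a complete coanalytic set \cite[Section 33]{Kechris}, which is not analytic. So the containment is proper.
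\end{proof}

We do not know whether hypothesis (b) of Theorem \ref{main} can be weakened to allow a one-dimensional set $Z$.

\end{document}
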